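# A Martingale Approach to Scalar Convergence in $L_0(\mathfrak X)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth and Girardi proved that $\mathfrak X^*$ has the Radon–Nikodým property exactly when every uniformly bounded, scalarly a.e. convergent sequence of $\mathfrak X$-valued functions converges weakly a.e., and that the subsequential versions of this condition are equivalent to it. Their proof rests on Stegall's factorization of the Haar operator. We give a short, self-contained proof in which the required counterexample is read off from a divergent martingale in $\mathfrak X^*$. We also prove their companion result for $L_p(\mathfrak X)$-bounded sequences, $p<\infty$, without Dvoretzky's theorem.

## 1. INTRODUCTION

Let $\mu$ be Lebesgue measure on $\Omega=[0,1)$, let $\mathfrak X$ be a Banach space, and let $L_0(\mathfrak X)$ be the space of strongly measurable functions from $\Omega$ to $\mathfrak X$. A sequence $\{f_n\}$ in $L_0(\mathfrak X)$ tends to $f\in L_0(\mathfrak X)$ *scalarly a.e.* if $x^*f_n\to x^*f$ a.e. for every $x^*\in\mathfrak X^*$. Convergence *scalarly in measure* and *scalarly in $L_p$* are defined in the same way. The sequence tends to $f$ *weakly a.e.* if $f_n(\omega)\to f(\omega)$ weakly for all $\omega$ outside a single null set.

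The main theorem of Dilworth and Girardi [DG, Theorem 3.2] identifies the spaces in which, for uniformly bounded sequences, one can pass from scalar convergence to weak a.e. convergence. We reprove it in Section 3. Apart from elementary integration theory, the proof needs the Hahn–Banach and Alaoglu theorems, the scalar Radon–Nikodým theorem, and the a.e. convergence of bounded real martingales. Section 4 treats $L_p(\mathfrak X)$-bounded sequences.

We record two simple facts.

**Fact 1.1.** If $\{s_k\}$ is an orthogonal sequence in $L_2$ with $\|s_k\|_2\le C$, then $n^{-2}\sum_{k=1}^{n^2}s_k\to0$ a.e. Indeed, the square of the $n$-th average has integral at most $C^2/n^2$, so the sum of these squares is finite a.e.

**Fact 1.2.** If $\{f_n\}$ is scalarly null a.e. and a subsequence converges weakly a.e. to $f$, then $f=0$ a.e. Indeed, the $f_n$, and hence $f$, are essentially valued in one separable closed subspace. Countably many functionals separate the points of that subspace, and each of them annihilates $f$ a.e.

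Scalars are real; for a complex space, pass to the underlying real space. We write $B(\mathfrak X)$ for the closed unit ball and $\langle x^*,x\rangle$ for $x^*(x)$. Our reference for the Bochner integral is [DU].

## 2. CONVERGENCE PROPERTIES

For $1\le p\le\infty$, the following properties of $\mathfrak X$ are considered in [DG]. Each is required of all sequences that are bounded in $L_p(\mathfrak X)$.

- $(A_p')$ Scalar a.e. convergence implies weak a.e. convergence.
- $(A_p)$ Scalar a.e. convergence implies weak a.e. convergence of a subsequence.
- $(B_p)$ Scalar convergence in measure implies weak a.e. convergence of a subsequence.
- $(C_p)$ Scalar convergence in $L_p$ implies weak a.e. convergence of a subsequence.

Plainly
$$(A_p')\ \Longrightarrow\ (A_p)\ \Longleftarrow\ (B_p).$$

Recall that $\mathfrak X^*$ has the *Radon–Nikodým property* (RNP) if, for every finite measure $\lambda$, each $\lambda$-continuous $\mathfrak X^*$-valued measure of bounded variation has a Bochner density with respect to $\lambda$. We call $\mathfrak X$ an *Asplund space* if each of its separable subspaces has a separable dual. The equivalence of these two conditions is due to Uhl [U] and Stegall [S]. We do not assume it, and it will come out of the proof.

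## 3. $L_\infty(\mathfrak X)$-BOUNDED SEQUENCES

### [3.i] The characterization

We begin with the routine direction, which is proved as in [DG, Theorem 3.1].

**Proposition 3.1.** *An Asplund space has $(A_\infty')$ and $(B_\infty)$.*

*Proof.* Let $\{f_n\}$ be bounded in $L_\infty(\mathfrak X)$ and let $f\in L_0(\mathfrak X)$. These functions are essentially valued in one separable subspace $Y$. Choose $x_i^*\in\mathfrak X^*$ whose restrictions are dense in $Y^*$.

If $f_n\to f$ scalarly a.e., then outside one null set $x_i^*f_n\to x_i^*f$ for all $i$. If $f_n\to f$ scalarly in measure, diagonalization gives the same along a subsequence. Since $\{f_n(\omega)\}$ is bounded for almost every $\omega$, density gives weak a.e. convergence in both cases. ∎

Davis and Johnson [DJ] found spaces failing $(A_\infty')$, and conjectured that it fails whenever $\mathfrak X^*$ lacks the RNP. As explained in [DG], the conjecture follows from work of Edgar [E] together with [U] and [S]. The subsequential properties were added in [DG].

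**Theorem 3.2** (Dilworth–Girardi). *These five conditions on a Banach space $\mathfrak X$ are equivalent:*

1. *$\mathfrak X^*$ has the RNP;*
2. *$\mathfrak X$ is an Asplund space;*
3. *$(A_\infty')$ holds;*
4. *$(A_\infty)$ holds;*
5. *$(B_\infty)$ holds.*

The central implication is (4) ⇒ (1). In [DG], Uhl's theorem first supplies a separable subspace with nonseparable dual. Stegall's factorization theorem [S, Theorem 4] then factors the Haar operator $\ell_1\to L_\infty$ through that subspace, and an example built in $\ell_1$ is carried over to $\mathfrak X$. The same factorization underlies the related results of Ghoussoub and Saab [GS], Cascales and Pallarés [CP], and, most recently, Rodríguez [R].

We keep from [DG] the idea of averaging functions whose scalar images are orthogonal. The new point is that one integral inequality, (3.2) below, can replace the factorization, and that any divergent bounded martingale of simple functions in $\mathfrak X^*$ provides this inequality.

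### [3.ii] From a divergent martingale to a scalarly null sequence

**Proposition 3.3.** *If $\mathfrak X^*$ fails the RNP, then there is a uniformly bounded sequence of simple $\mathfrak X$-valued functions which is scalarly null a.e. and has no weakly a.e. convergent subsequence.*

We start from the standard martingale associated with a measure that has no density (see [C] and [DU, Chapter V]). Given finite partitions $\pi_k$ of $\Omega$, we write $E_k$ for the operator that averages a function over each member of $\pi_k$.

**Lemma 3.4.** *If $\mathfrak X^*$ fails the RNP, then there are $\delta>0$, successively finer finite partitions $\pi_0,\pi_1,\dots$ of $\Omega$ into intervals, and functions $M_k:\Omega\to B(\mathfrak X^*)$ such that*
$$E_kM_m=M_k\quad(0\le k\le m),\qquad \int\|M_k-M_{k-1}\|\,d\mu>\delta\quad(k\ge1).$$

*Proof of Lemma 3.4.* Let $\nu$ be a measure witnessing the failure of the RNP, scaled so that its variation $P$ is a probability. By the scalar Radon–Nikodým theorem, $\nu$ has no density with respect to $P$. For a finite measurable partition $\pi$, put
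$$M_\pi=\sum_{A\in\pi,\ P(A)>0}\frac{\nu(A)}{P(A)}\,1_A .$$
The net $\{M_\pi\}$ is not Cauchy in $L_1(P;\mathfrak X^*)$, since its limit would be a density. So there is $\delta>0$ such that every $\pi$ has a refinement $\pi'$ with $\|M_{\pi'}-M_\pi\|_1>\delta$. Refine repeatedly in this way. Then replace the non-null members of the resulting partitions by intervals of $\Omega$ with the same measures and the same inclusions, keeping the values $\nu(A)/P(A)$. ∎

*Proof of Proposition 3.3.* Take $\delta$, $\pi_k$ and $M_k$ from the lemma. On each member of $\pi_k$, choose a vector of $B(\mathfrak X)$ that nearly norms the constant value of $M_k-M_{k-1}$. This defines a simple function $u_k$ with $\int\langle M_k-M_{k-1},u_k\rangle\,d\mu>\delta$. Put
$$d_k=(E_k-E_{k-1})u_k,\qquad f_n=\frac1{n^2}\sum_{k=1}^{n^2}d_k. \tag{3.1}$$
The $f_n$ are simple and bounded by $2$. For each $x^*\in\mathfrak X^*$, the functions $x^*d_k$ are uniformly bounded martingale differences, and so are orthogonal. By Fact 1.1, $\{f_n\}$ is scalarly null a.e.

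Averaging operators can be moved from one side of the pairing to the other under the integral. Hence, for $m\ge k$,
$$\int\langle M_m,d_k\rangle\,d\mu=\int\langle (E_k-E_{k-1})M_m,u_k\rangle\,d\mu=\int\langle M_k-M_{k-1},u_k\rangle\,d\mu>\delta. \tag{3.2}$$

For each $\omega$, let $\varphi(\omega)\in B(\mathfrak X^*)$ be any weak\* cluster point of $\{M_m(\omega)\}$. For $x\in\mathfrak X$, the bounded real martingale $\langle M_m,x\rangle$ converges a.e., and its limit can only be $\langle\varphi,x\rangle$. Since $f_n$ has finitely many values, $\langle M_m,f_n\rangle\to\langle\varphi,f_n\rangle$ a.e. as $m\to\infty$. Thus $\langle\varphi,f_n\rangle$ is measurable and bounded by $2$, and (3.2) with bounded convergence gives
$$\int\langle\varphi,f_n\rangle\,d\mu\ge\delta\qquad\text{for all }n. \tag{3.3}$$

If a subsequence $\{f_{n_j}\}$ converged weakly a.e., its limit would be zero by Fact 1.2. Then $\langle\varphi(\omega),f_{n_j}(\omega)\rangle\to0$ a.e., and bounded convergence would contradict (3.3). ∎

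### [3.iii] From the RNP to separable duals

The remaining implication is Stegall's separability theorem [S, Theorem 2], which [DG] quotes. We prove it in order to keep the argument self-contained, and claim no novelty for this step. The use of condensation points goes back to Stegall, and the short route through a tree and weak\* compactness follows van Dulst and Namioka [DN].

**Proposition 3.5.** *If $\mathfrak X^*$ has the RNP, then $\mathfrak X$ is an Asplund space.*

*Proof.* Suppose that $Y\subset\mathfrak X$ is separable and $Y^*$ is not. For some $\varepsilon>0$, the ball $B(Y^*)$ contains an uncountable set with mutual distances greater than $3\varepsilon$. Taking one Hahn–Banach extension of each of its members gives a set $D\subset B(\mathfrak X^*)$.

Any uncountable $A\subset D$ has uncountable subsets $A^+$ and $A^-$ such that, for some $y\in B(Y)$,
$$\langle a^+-a^-,y\rangle>\varepsilon\qquad(a^+\in A^+,\ a^-\in A^-). \tag{3.4}$$
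Indeed, $A$ is second countable in the topology of pointwise convergence on $Y$, so it contains two distinct condensation points $b^+$ and $b^-$. Choose $y\in B(Y)$ with $\langle b^+-b^-,y\rangle>3\varepsilon$, and let $A^\pm=\{a\in A:|\langle a-b^\pm,y\rangle|<\varepsilon\}$.

Write $I^+$ and $I^-$ for the halves of a dyadic interval $I$. Starting from $A_\Omega=D$, split repeatedly to obtain sets $A_{I^\pm}=(A_I)^\pm$ and corresponding vectors $y_I$. Pick $a_I\in A_I$, fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and define, for measurable $F\subset\Omega$,
$$\psi_m=\sum_{\mu(I)=2^{-m}}a_I1_I,\qquad \nu(F)=\text{weak}^*\text{-}\lim_{m,\,\mathcal U}\int_F\psi_m\,d\mu .$$
Then $\nu$ is additive and $\|\nu(F)\|\le\mu(F)$, so $\nu$ is a $\mu$-continuous measure of bounded variation. For large $m$, the values of $\psi_m$ on $I^\pm$ lie in $A_{I^\pm}$. Hence (3.4) gives
$$\|\nu(I^+)-\nu(I^-)\|\ge\varepsilon\mu(I)/2 .$$

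Suppose that $\nu$ has a Bochner density $g$, and let $E_k$ now denote averaging over the dyadic intervals of length $2^{-k}$. Then
$$\|E_{k+1}g-E_kg\|_{L_1(\mathfrak X^*)}=\sum_{\mu(I)=2^{-k}}\|\nu(I^+)-\nu(I^-)\|\ge\varepsilon/2$$
for all $k$. But $E_kg\to g$ in $L_1(\mathfrak X^*)$, because dyadic step functions are dense. So $\mathfrak X^*$ fails the RNP. ∎

*Proof of Theorem 3.2.* Proposition 3.5 gives (1) ⇒ (2). By Proposition 3.1, (2) implies both (3) and (5), and each of these implies (4). Proposition 3.3 gives (4) ⇒ (1). ∎

*Remarks.* 1. Norming a martingale difference and then subtracting a conditional expectation, as in (3.1), is a familiar duality step in the theory of vector-valued martingales; compare [P].

2. Being uniformly bounded, the sequence (3.1) is also scalarly null in $L_r$ for every $r<\infty$, like the example in [DG].

3. The example in [DG] has no weakly null subsequence at individual points $\omega$. Theorem 3.2 does not require this, but it can also be had without factorization. Let $\mathfrak X$ be non-Asplund, and keep the notation of Proposition 3.5. Put $h_I=1_{I^+}-1_{I^-}$, and form the averages $f_n$ of (3.1) from $d_k=\sum_{\mu(I)=2^{-k}}h_Iy_I$. They are scalarly null a.e. by Fact 1.1. By (3.4), there are $c_I\in[-1,1]$ with $\pm(\langle a,y_I\rangle-c_I)\ge\varepsilon/2$ for $a\in A_{I^\pm}$. So any weak\* cluster point $\psi(\omega)$ of $\{\psi_m(\omega)\}$ satisfies
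$$\langle\psi(\omega),d_k(\omega)\rangle\ge\frac\varepsilon2+\sum_{\mu(I)=2^{-k}}c_Ih_I(\omega).$$
Applying Fact 1.1 to the sums on the right gives $\liminf_n\langle\psi(\omega),f_n(\omega)\rangle\ge\varepsilon/2$ outside a single null set.

## 4. $L_p(\mathfrak X)$-BOUNDED SEQUENCES

For $p<\infty$, Dilworth and Girardi show that the four properties hold only in finite dimensions [DG, Theorem 4.3 and Corollary 4.4]. They use Dvoretzky's theorem on almost spherical sections. The much more elementary lemma of Dvoretzky and Rogers [DR] is enough. We include its standard proof (cf. [DJT, Chapter 1]).

**Lemma 4.1.** *If $\mathfrak X$ is infinite-dimensional and $m\ge1$, then there are unit vectors $v_1,\dots,v_m$ with $\sum_j|x^*v_j|^2\le4$ for all $x^*\in B(\mathfrak X^*)$.*

*Proof.* Fix a $2m$-dimensional subspace $Z$ and a basis of it. Among the contractions $T:\ell_2^{2m}\to Z$, choose one that maximizes $|\det T|$. Let $Q$ be an orthogonal projection of rank $r\ge m$, and let $t>0$. Comparing $T$ with the contraction $T(\mathrm{Id}+tQ)/(1+t\|TQ\|)$ gives
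$$(1+t)^r\le(1+t\|TQ\|)^{2m}.$$
Differentiating at $t=0$ yields $\|TQ\|\ge1/2$. We can therefore choose orthonormal vectors $e_1,\dots,e_m$, one at a time, with $\|Te_j\|\ge1/2$. Put $v_j=Te_j/\|Te_j\|$ and apply Bessel's inequality to $T^*x^*$. ∎

Write $\|f\|_{\mathcal P_q}=\sup\{\|x^*f\|_q:x^*\in B(\mathfrak X^*)\}$ for the $q$-Pettis norm.

**Theorem 4.2** (Dilworth–Girardi). *Let $\mathfrak X$ be infinite-dimensional, and let $g:\Omega\to[0,\infty)$ be measurable and essentially unbounded. Then there are simple or countably valued functions $g_n:\Omega\to\mathfrak X$ such that:*

1. *$\mu\{\|g_n\|>t\}\le\mu\{g>t\}$ for all $n$ and all $t>0$;*
2. *$\sum_n\|g_n\|_{\mathcal P_q}<\infty$ for $1\le q<\infty$;*
3. *$\{g_n\}$ is scalarly null a.e.;*
4. *every subsequence satisfies $\limsup_j\|g_{n_j}(\omega)\|=\infty$ a.e.*

*Proof.* Let $\{\xi_n\}$ be independent copies, on $\Omega$, of the integer part of $g$. Let $V_n$ take the $2^n$ values given by Lemma 4.1 for $m=2^n$, one on each dyadic interval of length $2^{-n}$. Put $g_n=\min(\xi_n,n)V_n$. Then (1) is clear.

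For $q\ge2$ and $x^*\in B(\mathfrak X^*)$,
$$\int|x^*g_n|^q\,d\mu\le n^q\int|x^*V_n|^2\,d\mu\le4n^q2^{-n}.$$
This proves (2), since the Pettis norms increase with $q$. The case $q=1$ of (2) gives (3).

For each integer $K$, the events $\{\xi_{n_j}>K\}$ are independent and have the same positive probability. Almost surely infinitely many of them occur, which proves (4). ∎

**Corollary 4.3.** *For $1\le p<\infty$, each of $(A_p')$, $(A_p)$, $(B_p)$ and $(C_p)$ is equivalent to $\dim\mathfrak X<\infty$.*

*Proof.* In finite dimensions, argue with coordinates. Otherwise, apply Theorem 4.2 to an essentially unbounded nonnegative $g\in L_p$. The resulting sequence is bounded in $L_p(\mathfrak X)$ and is scalarly null a.e., in measure, and in $L_p$. Each subsequence is unbounded at almost every point, and so cannot converge weakly a.e. ∎
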